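\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newcommand{\pr}{\noindent{\bf Proof}. }
\newcommand{\rems}{\noindent{\bf Remarks}. }
\newcommand{\done}{\hfill$\blacksquare$\medskip}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\one}{\mathcal O(1)}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\vep}{\varepsilon}
\newcommand{\sq}{\square}
\newcommand{\bpsi}{\bar\psi}
\newcommand{\bPsi}{\bar\Psi}
\newcommand{\bh}{\mathbf h}
\newcommand{\bbT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
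\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fG}{\mathfrak G}
\newcommand{\sC}{\mathsf C}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{A short proof of ultraviolet regularity for QED in d=3}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Dimock's renormalization theorem for lattice QED in $d=3$ with bounded fields, and of the resulting control of the renormalization group flow. The fluctuation integral is localized in a single step, as an analytic function of decoupling parameters. The fermion determinant is treated by linear interpolation between two block Dirac operators. One bound in the original statement fails in the last few steps, for gauge fields with large holonomy. We give a counterexample and prove a corrected bound.
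\end{abstract}

\section{Introduction}

\subsection{overview}

Dimock has studied the ultraviolet problem for quantum electrodynamics in three dimensions with Balaban's block averaging method. The first paper of the series \cite{D} treats the bounded field approximation, where the renormalization takes place. Its main theorem says that one renormalization group (RG) step preserves the form of the effective density, with a recursion for the energy density, the mass, and a remainder. A fixed point argument then selects counterterms for which the recursion stays bounded at every lattice spacing. Large fields are added in \cite{D20}, \cite{D22}, and scalar models are treated in \cite{D13}, \cite{D15}.

Here we reprove the main theorem and the flow theorem of \cite{D}; they are Theorems \ref{main} and \ref{flow} below. Three changes shorten the proof.

\begin{enumerate}
\item We put one family of complex parameters into everything in the fluctuation integral at once, including the cutoff and the long range part of the covariance. A crude bound on the whole integral and Cauchy's inequality give the polymer expansion. This replaces the two localizations and the seven-step cluster expansion of \cite{D}. No conditioning, no square root of the covariance, and no random walk expansion of any gauge field operator is needed.
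\item The fluctuation determinant is a ratio of determinants of two block Dirac operators, and every operator on the segment between them is invertible. One trace formula replaces the logarithm of an indefinite operator and the extra propagator estimates which \cite{D} defers to \cite{D20}.
\item The free fermion propagator is bounded by an energy estimate, and local inverses in a gauge field come from a Neumann series. The multiscale construction of \cite{BOS} is not needed.
\end{enumerate}
Discrete symmetries are restored at the end by averaging. Apart from textbook facts we quote two results: Balaban's decay estimate for the minimizer of the free Maxwell action, and the convergence of the abstract polymer expansion. They are stated as Propositions \ref{bal} and \ref{kp}.

The setting, the extraction of relevant terms, the gain from subtracting a constant gauge field, and the fixed point formulation are taken from \cite{D}. Decoupling parameters go back to Glimm, Jaffe, and Spencer \cite{GJS}. Their estimation by Cauchy inequalities with a complex covariance is due to Balaban \cite{B88}, which with \cite{D} is the closest earlier work; see also \cite{Loh}. The parametrix expansion is Balaban's, and was applied to fermions in \cite{BOS}. For decay we use the method of Combes and Thomas \cite{CT}, as is done for scalar block propagators in \cite{DST}. Section \ref{gauge} follows \cite{B84b}, \cite{Dax}.

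One point in the statement of \cite{D} must be corrected. Let $e_k$ be the coupling after $k$ steps and $n_k$ the number of localization cubes along a side of the torus. The bound $e_k^{1/4-\ep}$ asserted for the determinant can fail when $n_k$ is small compared with $|\log e_k|$, because the determinant sees the holonomy of a flat field (Appendix \ref{hol}). We prove it with $\max\{e_k^{1/4-\ep},\exp(-n_k)\}$ instead, and the bound on the remainder in the flow changes in the same way. These are the original bounds whenever $n_k\ge\frac14|\log e_k|$. That covers all but a final number of steps independent of the lattice spacing, and all the steps used in \cite{D22}. For globally small gauge fields the original bounds hold at every step. The other assertions of the two theorems are proved at every step, as stated or in stronger form.

\subsection{the model}

Let $L$ be a large odd integer, $M=L^m$, and $K=N-m$, where $L^{-N}$ is the original lattice spacing. After $k$ steps the fields live on three dimensional tori of side $L^{N-k}$. We write $\bbT,\bbT^0,\bbT^1$ for those with spacing $\eta=L^{-k}$, $1$, $L$. Integrals, pairings, and $L^2$ norms are sums weighted by the cell volume, and $\pa,d$ are difference quotients. For a charge $e$ and a mass $0\le\bar m\le1$ set
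\be
e_k=L^{-(N-k)/2}e,\qquad \bar m_k=L^{-(N-k)}\bar m,\qquad n_k=L^{K-k}.
\ee

A gauge field $\cA$ is a one-form. Let $\tau\cA(x,y)$ be the sum of $\cA$ along a shortest rectilinear path from $x$ to $y$, averaged over the $3!$ orders of the coordinates, and let $U(x,y)=\exp(ie_k\eta\,\tau\cA(x,y))$. Fermi fields $\psi,\bpsi$ are Grassmann four-spinors, periodic or antiperiodic. In the antiperiodic case a field at $y$ which is compared with one at $x$ is taken at the image of $y$ nearest to $x$. With Hermitian matrices $\ga_0,\dots,\ga_3$ satisfying $\{\ga_\mu,\ga_\nu\}=2\de_{\mu\nu}$, the Wilson--Dirac operator is
\be
(\fD_\cA f)(x)=\eta^{-1}\sum_{\mu=0}^2\Big[f(x)-\sum_\pm\frac{1\mp\ga_\mu}2\,U(x,x\pm\eta\hat\mu)f(x\pm\eta\hat\mu)\Big].
\ee
The initial density, with counterterms $m_0,\vep_0$, is
\be
\rho_0(A,\Psi)=\exp\Big(-\tfrac12\|dA\|^2-\langle\bPsi,(\fD_A+\bar m_0+m_0)\Psi\rangle-\vep_0\Vol\Big).
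\ee
Fields at level $k+1$ scale to level $k$ by $\cA_L=L^{-1/2}\cA(\cdot/L)$ and $\psi_L=L^{-1}\psi(\cdot/L)$. We also use the covariant H\"older derivative
\be\label{holder}
(\de_{\al,\cA}\psi)(x,y)=|x-y|^{-\al}\big(U(x,y)\psi(y)-\psi(x)\big),\qquad 0<|x-y|\le2LM,
\ee
with $-\cA$ in place of $\cA$ for $\bpsi$.\footnote{In \cite{D} no bound on $|x-y|$ is written, but $U(x,y)$ is estimated by a constant, which for complex $\cA$ requires one. The pairs generated there satisfy the bound in (\ref{holder}).} On gauge fields $\de_\al$ is the ordinary H\"older quotient over $0<|x-y|<1$.

\subsection{symmetries}

Gauge transformations are $\cA\to\cA-\pa\la$, $\psi\to e^{ie_k\la}\psi$, $\bpsi\to e^{-ie_k\la}\bpsi$. On a box containing $z$, of side less than half that of the torus, the choice $\la(x)=\eta\,\tau\cA(z,x)$ is the \emph{axial gauge at $z$}. By Stokes' theorem
\be\label{axial}
|(\cA-\pa\la)(x,x')|\le\one(\eta+|x-z|)\sup|d\cA|,
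\ee
with the supremum over the box.

Let $\sC$ be the unitary matrix with $\sC^{-1}\ga_\mu\sC=-\ga_\mu^T$ and $\sC^T=\sC^{-1}=-\sC$. The model has the following discrete symmetries.
\begin{itemize}
\item Lattice symmetries, with spinors rotated by the group generated by $\ga_0,\dots,\ga_3$ and the $(1+\ga_\mu\ga_\nu)/\sqrt2$, $\mu\ne\nu\le2$. We keep those that preserve the paving by $M$-cubes.
\item Charge conjugation $(\cA,\psi,\bpsi)\to(-\cA,\sC\bpsi,-\sC\psi)$.
\item Complex conjugation of coefficients, combined with $\cA\to-\overline\cA$, $\psi\to\ga_3\sC\psi$, $\bpsi\to[(\ga_3\sC)^{-1}]^T\bpsi$.
\end{itemize}
Modulo constant phases they generate a finite group $\fG$.

\bigskip\noindent{\bf Conventions}:
\begin{itemize}
\item We fix $0<\ep\le1/100$, $1-\ep<\al<1$, and a large absolute constant $\ka$ (see section \ref{dec}). Then $L$ is large, $M$ is large depending on $L$, and $e$ is small depending on $L,M$. Constants $\one$ are independent of $L,M$; constants $C,c,\ga$ may depend on $L$; constants $C_M$ may depend on $L,M$. None depends on $k,N,e$. In an RG step $0\le k<K$, so $n_k\ge L$.
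\item Distances are in the sup metric. The torus is paved by cubes $\sq$ of side $M$ centered on the $M$-lattice. A \emph{polymer} $X$ is a union of cubes connected through faces. It has $|X|$ cubes, and $X^+$ is its enlargement by two layers, so $|X^+|\le125|X|$. At most $\one^n$ polymers with $n$ cubes contain a given cube.
\item We fix smooth $g_\sq$, supported within distance $M$ of the center of $\sq$, with $\sum g_\sq^2=1$ and $|\pa^jg_\sq|\le\one M^{-j}$.
\end{itemize}

\section{RG transformation for fermions}

\subsection{block averages}

Let $B(y)$ be the block of $L^3$ sites centered on $y$, and define
\be
(Q(\cA)f)(y)=L^{-3}\sum_{x\in B(y)}U(y,x)f(x).
\ee
The $k$-fold composition $Q_k$ takes functions on $\bbT$ to functions on $\bbT^0$. It has the form $Q_kf(y)=\int_{\De_y}U_k(y,x)f(x)dx$, where $\De_y$ is the unit cube at $y$ and $U_k$ is a product of transports in $\De_y$ of total length $\one$. With $Q_k^\dagger(\cA)=Q_k^T(-\cA)$ we have $Q_kQ_k^\dagger=1$, so $P_k=Q_k^\dagger Q_k$ is a projection. From now on $Q$ acts on $\bbT^0$, and $P=Q^\dagger Q$, $Q_{k+1}=QQ_k$.

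Fix $b>0$ and set $b_k=b(1-L^{-1})/(1-L^{-k})$, $a=b/L$, $a'=b_{k+1}/L$. For $k\ge1$ we have $a'=ab_k/(a+b_k)$, and we define for $0\le t\le1$
\be
T_t=\fD_\cA+\bar m_k+(1-t)b_kP_k+ta'P_{k+1},\qquad H_k=b_kT_0^{-1}Q_k^\dagger,\qquad D_k=b_k-b_kQ_kH_k.
\ee
For $k=0$ we take $H_0=1$, $D_0=\fD_\cA+\bar m_0$, and $T_t=1-t+t(D_0+aP)$. The dressed fields are
\be
\psi_k(\cA)=H_k(\cA)\Psi,\qquad \psi_k^\#(\cA)=H^\#(\cA)\Psi=\big(\psi_k(\cA),\de_{\al,\cA}\psi_k(\cA)\big).
\ee
When $O(\cA)$ is applied to a field, $\sC^{-1}O(-\cA)\sC$ is applied to the conjugate field. Thus estimates for conjugate fields need no separate proof.

\subsection{the next step}

For $\Psi'$ on $\bbT^1$ put
\be
\psi^0=a'T_1^{-1}Q_{k+1}^\dagger\Psi',\qquad D^0=a'-a'^2Q_{k+1}T_1^{-1}Q_{k+1}^\dagger.
\ee
Under scaling $\psi^0$ becomes $\psi_{k+1}$, and the form of $D^0$ becomes that of $D_{k+1}$.

\begin{lem}\label{schur}
Suppose $T_0,T_1$ are invertible. Then $\Ga=(D_k+aP)^{-1}$ exists, and $\det\Ga^{-1}$ is $\det T_1/\det T_0$ times a constant independent of $\cA$. For $k=0$ we have $\Ga=T_1^{-1}$, and otherwise
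\be\label{gam}
\Ga=B+b_k^2BQ_kT_1^{-1}Q_k^\dagger B,\qquad B=(b_k+aP)^{-1}=b_k^{-1}\Big(1-\frac a{a+b_k}P\Big).
\ee
The field $\Psi^c=a\Ga Q^\dagger\Psi'$ satisfies $H_k\Psi^c=\psi^0$, and for $\Psi=\Psi^c+W$
\be\label{square}
a\langle\bPsi'-Q\bPsi,\Psi'-Q\Psi\rangle+\langle\bPsi,D_k\Psi\rangle=\langle\bPsi',D^0\Psi'\rangle+\langle\bar W,\Ga^{-1}W\rangle.
\ee
\end{lem}

\pr For $k=0$ this is completion of the square. For $k\ge1$ consider
\[
\begin{pmatrix}b_k+aP&-b_kQ_k\\-b_kQ_k^\dagger&T_0\end{pmatrix}.
\]
Its two Schur complements are $D_k+aP$ and $T_0-b_k^2Q_k^\dagger BQ_k=T_1$. This gives (\ref{gam}). It also gives the determinant, since $P$ is a projection of fixed rank. Solve the linear system with right side $(aQ^\dagger\Psi',0)$ in both orders. The second component is $H_k\Psi^c$ in one order and $\psi^0$ in the other. Finally (\ref{gam}) gives $a-a^2Q\Ga Q^\dagger=D^0$, and completing the square gives (\ref{square}). \done

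\subsection{free propagators}

\begin{lem}\label{free}
At $\cA=0$ the operator $T_t$ is invertible for $0\le t\le1$, and
\be
\|T_t^{-1}g\|_\infty+\|\de_{\al,0}T_t^{-1}g\|_\infty\le C\|g\|_\infty.
\ee
\end{lem}

\pr Let $g=T_tf$, and first let $k\ge1$. Then $T_t=\fD_0+\bar m_k+\Pi$ with $cP_{k+1}\le\Pi\le C$. The symbol of $\fD_0$ is $\eta^{-1}\sum_\mu(i\ga_\mu\sin\eta p_\mu+1-\cos\eta p_\mu)$. Its Hermitian part is nonnegative, and $\sin^2+(1-\cos)^2=2(1-\cos)$ shows that $\|(\fD_0+\bar m_k)f\|\ge\|\pa f\|$. Hence
\[
\|\Pi f\|^2+\|P_{k+1}f\|^2\le C\,\re(f,T_tf)\le C\|f\|\|g\|,\qquad\|\pa f\|\le\|g\|+\|\Pi f\|.
\]
The Poincar\'e inequality on blocks is $\|f\|\le\|P_{k+1}f\|+C\|\pa f\|$. Together these give $\|f\|\le C\|g\|+C(\|f\|\|g\|)^{1/2}$, so $\|f\|\le C\|g\|$. For $k=0$ the same follows from
\[
\re(f,T_tf)\ge(1-t)\|f\|^2+t\big(\tfrac12\|\pa f\|^2+a\|Pf\|^2\big)\ge c\|f\|^2.
\]

If $\varphi$ has a small Lipschitz constant $\ga$, then $e^\varphi T_te^{-\varphi}-T_t$ has $L^2$ norm at most $C\ga$, so the conjugated operator has a bounded inverse too. Taking $\varphi$ proportional to a distance function gives $\|1_\De T_t^{-1}1_{\De'}\|\le Ce^{-\ga d(\De,\De')}$ for unit cubes. Therefore
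\be\label{uloc}
\sup_\De\|f\|_{L^2(\De)}\le C\|g\|_\infty.
\ee
This finishes the case $k=0$.

For $k\ge1$ write $f=G\big(g+(1-\bar m_k-\Pi)f\big)$ with $G=(\fD_0+1)^{-1}$. On the Brillouin zone the $n$th derivatives of the symbol of $G$ are $\one(1+|p|)^{-1-n}$. Split the symbol smoothly and periodically into pieces with $1+|p|\sim2^j$. Integration by parts shows that the kernels on $\eta\mathbb Z^3$ satisfy
\[
|G_j(x)|+2^{-j}|\pa G_j(x)|\le\one\,2^{2j}(1+2^j|x|)^{-4}.
\]
So on bounded functions $G_j,\pa G_j$ have norms $\one2^{-j},\one$, and $\de_{\al,0}G_j$ has norm $\one2^{-(1-\al)j}$. Summing on $j$ gives $\|\de_{\al,0}f\|_\infty\le C(\|g\|_\infty+\|f\|_\infty)$. Averaging over a ball of radius $\varrho\le1$ gives
\[
\|f\|_\infty\le\varrho^\al\|\de_{\al,0}f\|_\infty+\one\varrho^{-3/2}\sup_\De\|f\|_{L^2(\De)}.
\]
Choose $\varrho$ with $C\varrho^\al\le\frac12$ and use (\ref{uloc}). \done

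\subsection{local expansions}

Let $\cU(X)$ be the set of complex $\cA$ with $e_k|d\cA|<\de$ and $e_k|\mathrm{Im}\,\cA|<\de$ on $X$, and let $\cU=\cU(\bbT)$. Here $\de=\de(L,M)$ is small. In particular transports over lengths $\one LM$ have modulus between $\frac12$ and $2$.

\begin{lem}\label{walk}
On $\cU$ we have $T_t^{-1}=\sum_XS_t(X,\cA)$. The term $S_t(X,\cA)$ is gauge covariant, has kernel supported in $X\times X$, and depends only on $\cA$ in $X$. It is analytic on $\cU(X)$, and there
\be\label{walkb}
\|S_t(X,\cA)f\|_\infty\le CM^{1/2-|X|/250}\|f\|_\infty.
\ee
On $\cU$ the same bound holds for $\de_{\al,\cA}S_t(X,\cA)$.
\end{lem}

\pr Let $\la$ be the axial gauge on $\sq^+$ at its center. Let $\cB=\cA-\pa\la$ in $\sq^+$, and extend $\la,\cB$ by zero. By (\ref{axial}) the operator $T_t(\cB)-T_t(0)$ has $L^\infty$ norm at most $Ce_k\|\cB\|_\infty\le CM\de$. By Lemma \ref{free} and a Neumann series,
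\[
G_\sq=e^{-ie_k\la}T_t(\cB)^{-1}e^{ie_k\la}
\]
exists and is analytic on $\cU(\sq^+)$. The operator $g_\sq G_\sq g_\sq$ is gauge covariant, since $\cB$ is gauge invariant. It is bounded by $C$, and so is its covariant H\"older derivative. To see the latter for $|x-y|\le1$, work in the gauge $\cB$, where $|U(x,y)-1|\le|x-y|$. For longer pairs use the sup bound.

The range of $T_t$ is at most $L$, so $g_\sq T_t(\cA)G_\sq g_\sq=g_\sq^2$. Thus
\[
T_t\sum_\sq g_\sq G_\sq g_\sq=1+\sum_\sq[T_t,g_\sq]G_\sq g_\sq,
\]
and $[T_t,g_\sq]$ has norm at most $C/M$. It follows that
\[
T_t^{-1}=\sum_{n\ge0}(-1)^n\sum_{\sq_0,\dots,\sq_n}g_{\sq_0}G_{\sq_0}g_{\sq_0}\prod_{i=1}^n[T_t,g_{\sq_i}]G_{\sq_i}g_{\sq_i},
\]
where only $\sq_i\subset\sq_{i-1}^+$ contributes. Let $S_t(X)$ collect the terms with $\bigcup\sq_i^+=X$. They have $n\ge|X|/125-1$. For each $n$ there are at most $(n+1)125^{n+1}$ of them, each bounded by $C(C/M)^n$. The sum on $n$ gives (\ref{walkb}). \done

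Call an operator \emph{local} if it is a sum $O(\cA)=\sum_XO(X,\cA)$ of gauge covariant terms, analytic on $\cU$, with kernel and $\cA$ dependence confined to $X$, such that in the $L^\infty$ operator norm
\be\label{local}
\sum_{X\supset\sq}e^{\ka|X|}\sup_{\cA\in\cU}\|O(X,\cA)\|\le C_M.
\ee

\begin{lem}\label{loc}
The operators $H^\#,D_k,\Ga$ are local, and $H_k$ has a local left inverse $J$.
\end{lem}

\pr A bounded covariant operator of range at most $2LM$ is local: split its output into cubes and enlarge each cube by $2L+2$ layers. Apart from such terms, $H^\#,D_k,\Ga$ are obtained by multiplying $T_t^{-1}$ or $\de_{\al,\cA}T_t^{-1}$ by bounded operators of range at most $L$. Insert Lemma \ref{walk} and enlarge $X$ by $2L+2$ layers. This multiplies $|X|$ by at most $C$, so (\ref{walkb}) gives (\ref{local}) for large $M$.

For $k=0$ take $J=1$. For $k\ge1$ let
\[
(Jf)(y)=\frac1{b_k\nu_y}\int_{\De_y}U(y,x)(T_0f)(x)\,dx,\qquad\nu_y=\int_{\De_y}U(y,x)U_k(y,x)^{-1}dx.
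\]
Since $T_0H_k=b_kQ_k^\dagger$ we have $JH_k=1$. In the axial gauge at $y$ we have $U(y,x)=1$ and $e_k|\cA|\le\one\de$ near $\De_y$. Hence $\nu_y=1+\one\de$, and $T_0-\fD_0$ is bounded there. Also $\int_{\De_y}\fD_0f$ telescopes to a boundary term of size $\one\|f\|_\infty$. So $J$ is bounded and of finite range. \done

\section{RG transformation for gauge fields}\label{gauge}

\subsection{minimizers}

One-forms are averaged by
\be
(\cQ A)(y,y+L\hat\mu)=L^{-4}\sum_{x\in B(y)}A([x,x+L\hat\mu]),
\ee
where $A([\cdot])$ is the sum over the bonds of a segment. The $k$-fold composition $\cQ_k$ goes from $\bbT$ to $\bbT^0$. It preserves constants and satisfies $\cQ_k\pa=\pa Q_k(0)$. By Stokes' theorem $d\cQ_k\cA$ is an average of $d\cA$, and is no larger in the $L^2$ or sup norm. Recall that a closed form on a torus is a constant plus an exact form.

Let $\cH_kA$ minimize $\|d\cA\|$ subject to $\cQ_k\cA=A$. It is made unique by the Landau gauge condition that its divergence be orthogonal to the image of $\ker Q_k(0)$ under the Laplacian. The map $\cH_k$ is linear and commutes with lattice symmetries. It takes closed forms to closed forms, since a closed form is the average of one. The following estimate for the free Maxwell field is due to Balaban \cite{B84a}; see also \cite[section 7]{BIJ}.

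\begin{prop}\label{bal}
Let $\De,\De'$ be unit cubes and let $A$ be supported on bonds meeting $\De'$. Then on $\De$, uniformly in $k,N$,
\be
|\cH_kA|+|\pa\cH_kA|+|\de_\al\pa\cH_kA|\le Ce^{-\ga d(\De,\De')}\|A\|_\infty.
\ee
\end{prop}

Write $\cA_k=\cH_kA_k$, and let $A'=A_{k+1,L}$. Let $A^{\min}$ minimize $\|d\cH_kA\|$ subject to $\cQ A=A'$ and the block axial gauge $\tau A=0$, which means $\tau A(y,x)=0$ for $x\in B(y)$. Put $\tilde\cA=\cH_kA^{\min}$. The gauge condition can always be met by adding an exact form with zero block averages. So $\tilde\cA$ minimizes $\|d\cA\|$ subject to $\cQ\cQ_k\cA=A'$, as does $(\cA_{k+1})_L$. Their difference is closed with zero average, and hence
\be\label{phase}
\tilde\cA=(\cA_{k+1})_L-\pa\omega.
\ee

\subsection{fluctuation covariance}

Fluctuation fields $Z$ on $\bbT^0$ satisfy $\cQ Z=0$ and $\tau Z=0$. In each block choose an orthonormal basis of the forms on interior bonds with $\tau=0$. Add the indicator of each bond between two blocks, except the central bond of each face. Correct each of these forms on the adjacent central bonds so that $\cQ$ vanishes on it. This gives a basis $\Upsilon_i$ of the fluctuation fields, with $\Upsilon_i$ supported on the bonds meeting one block $B_i$. For $Z=\sum z_i\Upsilon_i$ we have $|z|\le\|Z\|\le C|z|$. Let $\sq(i)$ be the cube containing $B_i$. Each cube carries at most $3M^3$ indices.

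\begin{lem}\label{cov}
Define $\Si$ by $\langle z,\Si^{-1}z\rangle=\|d\cH_kZ\|^2$. Then $c\le\Si\le C$ and $|\Si_{ij}|\le Ce^{-\ga d(B_i,B_j)}$.
\end{lem}

\pr Suppose $dZ=0$ on the union of two adjacent blocks. Then $Z=\pa\la$ there. The condition $\tau Z=0$ makes $\la$ constant on each block, and $\cQ Z=0$ makes the constants equal. By finite dimensionality $\|Z\|\le C\|dZ\|$ on such a union, and summing gives $c|z|\le\|dZ\|\le\|d\cH_kZ\|$. By Proposition \ref{bal} the matrix $\Si^{-1}$ is bounded and decays exponentially. Conjugation by $e^\varphi$, as in Lemma \ref{free}, gives the decay of $\Si$. \done

\section{Polymers}

\subsection{a domain for the gauge field}

Let $\cR_k$ be the set of complex fields on $\bbT$ with
\be
|\cA|<e_k^{-3/4+\ep},\qquad|\pa\cA|<e_k^{-3/4+2\ep},\qquad|\de_\al\pa\cA|<e_k^{-3/4+3\ep}.
\ee
Let $\sq^\dagger$ be $\sq$ enlarged by $c_0L\ge5$ layers, with $c_0=\one$. The domain $\tilde\cR_k$ consists of all $\cA_0+\cA_1$ with $\cA_1\in\cR_k$ and $\cA_0$ real, such that on each $\sq^\dagger$ we have $d\cA_0=d\cB$ for some real $\cB\in\cR_k$. Thus $\cA_0$ is gauge equivalent to $\cB$ on $\sq^\dagger$, lifted to the covering lattice if it winds around the torus. On $\tilde\cR_k$ both $e_k|d\cA|$ and $e_k|\mathrm{Im}\,\cA|$ are at most $\one e_k^{1/4}$, so $\tilde\cR_k$ lies well inside $\cU$.

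The field cutoffs are $p_k=|\log e_k|^p$ and $p_{0,k}=|\log e_k|^{p_0}$, with fixed integers $1\le p_0<p$.

\begin{lem}\label{dom}
For $0\le k\le K$, if $A_k$ is real and $|d\cA_k|\le p_k$, then $\cA_k\in\tilde\cR_k$.
\end{lem}

\pr We have $|dA_k|\le p_k$. Let $x_0$ be the center of $\sq$. Subtract from $A_k$ the constant form which makes its sums along the three coordinate loops through $x_0$ vanish. Then subtract $\pa\la$, where $\la(x)$ is the sum of the result along a shortest rectilinear path from $x_0$ to $x$. The value of the remaining field $A^\flat$ on a bond $b$ is a sum around a loop. Possibly after removal of a coordinate loop, this loop bounds an area $\one(1+d(b,x_0))^2$. So $|A^\flat(b)|\le\one(1+d(b,x_0))^2p_k$.

Since $A_k-A^\flat$ is closed, $d\cA_k=d\cH_kA^\flat$. By Proposition \ref{bal}, $\cH_kA^\flat$ and its derivatives are at most $C_Mp_k$ on the double of $\sq^\dagger$. Multiply by a smooth cutoff equal to $1$ on $\sq^\dagger$ to get $\cB\in\cR_k$. If the doubled cube winds, it is the whole torus and no cutoff is needed. \done

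\subsection{polymer functions}

Let $Md_M(X)$ be the length of the shortest tree meeting every closed cube of $X$. Then $d_M(X)\le|X|\le\one(1+d_M(X))$, so for an absolute $\ka_0$
\be\label{tree}
\sum_{X\supset\sq}e^{-\ka_0d_M(X)}\le\one.
\ee

We regard the kernels of \cite{D} as elements of the Grassmann algebra with independent generators $\psi(x)$, $\chi(x,y)$ and their conjugates, with $x,y$ as in (\ref{holder}). The generator $\chi(x,y)$ transforms like $\de_{\al,\cA}\psi$. For $\bh=(h_1,h_2)$ let $\|F\|_\bh$ be the sum of the moduli of the coefficients of $F$, with a weight $h_1$ for each $\psi$ and $h_2$ for each $\chi$. This is the weighted $L^1$ norm of the antisymmetric kernels. It is submultiplicative. Hence
\be\label{subs}
\parbox{0.8\textwidth}{replacing each generator by a linear form whose norm is at most the weight of that generator does not increase the norm.}
\ee

A \emph{polymer function} assigns to each $X$ a gauge invariant element $E(X,\cA)$, analytic in $\cA\in\tilde\cR_k$. It may involve only the bonds meeting $X$, the $\psi(x)$ with $x\in X$, and the $\chi(x,y)$ with an end in $X$. Invariance under constant phases makes it even. Let $E_{nn'}$ be the part of degree $n$ in $\psi,\bpsi$ and $n'$ in $\chi,\bar\chi$, and set
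\be\label{norm}
\|E\|_k=\sup_Xe^{\ka d_M(X)}\sum_{n,n'}\sup_{\cA\in\tilde\cR_k}\|E_{nn'}(X,\cA)\|_{\bh_k},\qquad\bh_k=(e_k^{-1/4},e_k^{-1/4+\ep}).
\ee
The $\fG$-invariant polymer functions of finite norm form a real Banach space $\cK_k$.

We use the standard polymer expansion in the following form \cite{KP}, \cite{Uel}. The series converges absolutely, so the activities may lie in any commutative Banach algebra.

\begin{prop}\label{kp}
There is an absolute constant $\ka_1$ with the following property. Suppose $\|w(Y)\|\le e^{-(\ka'+\ka_1)|Y|}$ for all polymers $Y$, with $\ka'\ge0$. Then
\be
\sum_{\{Y_j\}}\prod_jw(Y_j)=\exp\Big(\sum_XF(X)\Big),\qquad\|F(X)\|\le e^{-\ka'|X|}.
\ee
The first sum is over collections of polymers no two of which overlap or share a face. The term $F(X)$ is an absolutely convergent power series in the $w(Y)$, $Y\subset X$, with universal coefficients and no constant term.
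\end{prop}

\subsection{scaling}

Let $\bar X$ be the smallest union of $LM$-cubes containing $X$, let $\chi_L=L^{-1-\al}\chi(\cdot/L,\cdot/L)$, and define
\be
(\cL E)(Y,\cA,\psi,\chi)=\sum_{\bar X=LY}E(X,\cA_L,\psi_L,\chi_L).
\ee
Since $e_{k+1}=L^{1/2}e_k$, for $\cA\in\cR_{k+1}$ the field $\cA_L$ obeys the three bounds of $\cR_k$ with the extra factors
\be\label{sca}
L^{-7/8+\ep/2},\qquad L^{-15/8+\ep},\qquad L^{-15/8-\al+3\ep/2}.
\ee
In particular $\cA\in\tilde\cR_{k+1}$ implies $\cA_L\in\frac12\tilde\cR_k$. In passing from the weights $\bh_k$ to $\bh_{k+1}$,
\be\label{scf}
\text{each }\psi\text{ gains }L^{-9/8},\qquad\text{each }\chi\text{ gains }L^{-9/8-\al+\ep/2}\le L^{-17/8+3\ep/2}.
\ee
If $\bar X=LY$, then $d_M(X)\ge Ld_M(Y)$ and $X$ contains one of the $L^3|Y|$ cubes of $LY$. So (\ref{tree}) gives, for $L\ge\ka+1$,
\be\label{block}
\sum_{\bar X=LY}e^{-(\ka_0+1)d_M(X)}\le\one L^3e^{-\ka d_M(Y)}.
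\ee
Hence $\|\cL E\|_{k+1}\le\one L^3\|E\|_k$.

\subsection{normalization}

Let $E\in\cK_k$, and call $X$ small if $d_M(X)\le L$. Write $E_{20}(X,0)=\sum_{x,y}\bpsi(x)c_X(x,y)\psi(y)$ and define
\be
\al_0(X)=\frac{E_{00}(X,0)}{\Vol X},\qquad\al_2(X)=\frac{\sum_{x,y}c_X(x,y)}{\Vol X}.
\ee
With sums over the small $X$ containing a fixed cube, set
\be
\vep(E)=-\sum_X\al_0(X),\qquad m(E)=-\sum_X\al_2(X).
\ee
By translation invariance these do not depend on the cube. The matrix $m(E)$ commutes with $\ga_0,\dots,\ga_3$, which implement symmetries fixing the cube, so it is a scalar. Both numbers are real by the conjugation symmetry. From $\Vol X\ge M^3$ and (\ref{tree}),
\be\label{em}
|\vep(E)|+e_k^{-1/2}|m(E)|\le\one M^{-3}\|E\|_k.
\ee

Define $\cR E$ by subtracting $\al_0(X)\Vol X+\int_X\bpsi\al_2(X)\psi$ from $E(X)$ for small $X$. When $d_M(X)\le L/4$ we also rewrite the resulting $\bpsi\psi$ term, as follows. Choose $z\in X$, and join each $x\in X$ to $z$ by a chain through the centers of distinct, successively face-adjacent cubes of $X$. The rectilinear paths for each link stay in $X$. If $\chi=\de_{\al,\cA}\psi$, then applying (\ref{holder}) to each link gives
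\[
\psi(x)=U_x\psi(z)+(\text{a linear form in }\chi).
\]
Here $U_x$ is the transport along the chain, so $|U_x|\le2$, and the linear form has norm at most $C_Mh_2\le h_1$. Substitute this and the conjugate formula in the $\bpsi\psi$ term, and average over $z$ and all chains.

The averaging preserves $\fG$-invariance. The norm grows by at most $\one$, so $\|\cR E\|_k\le\one\|E\|_k$. For these $X$ the new $\bpsi\psi$ term is $\sum_z\bpsi(z)c'_X(z,\cA)\psi(z)$, where $c'_X$ is gauge invariant and vanishes at $\cA=0$. Whenever $\chi=\de_{\al,\cA}\psi$ we have
\be\label{extract}
\sum_XE(X)=-\vep(E)\Vol-m(E)\langle\bpsi,\psi\rangle+\sum_X\cR E(X).
\ee

\begin{lem}\label{contr}
$\|\cL\cR E\|_{k+1}\le\one L^{-1/4+2\ep}\|E\|_k$.
\end{lem}

\pr Polymers with $d_M(X)>L/4$ have a spare factor $e^{-L/4}$ in (\ref{block}), which is enough. For the others we must gain $L^{-13/4+2\ep}$ from scaling. By (\ref{scf}) this is automatic except in degrees $(0,0)$ and $(2,0)$. Let $f(\cA)$ be $(\cR E)_{00}(X,\cA)$ or $c'_X(\cdot,\cA)$. We claim that for $\cA\in\tilde\cR_{k+1}$
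\be\label{claim}
f(\cA_L)=f(\cB)\quad\text{for some }\cB\in L^{-7/4}\cR_k.
\ee
Since $f(0)=0$, the Schwarz lemma for $t\mapsto f(t\cB)$ then gains $L^{-7/4}$. In degree $(2,0)$ the total gain is $L^{-9/4-7/4}$. In degree $(0,0)$ the function is even by charge conjugation, and the gain is $L^{-7/2}$. Both suffice.

To prove (\ref{claim}) pick $x_0\in X$. The box of radius $LM/3$ about $x_0$ contains $X$ and does not wind. So real closed forms are exact on it, and adding one does not change $f$. By the definition of $\tilde\cR_{k+1}$ we get $f(\cA_L)=f(\cB')$, where $\cB'$ is the scaling of a field in $2\cR_{k+1}$. For constant forms $w$ with $|w|<\frac12e_k^{-3/4+\ep}$, the function $f(\cB'-w)$ is analytic in $w$ and constant for real $w$. It is therefore constant, and we may take $w=\cB'(x_0)$.

Put $\ell=e_k^{-\ep}$ and $\cB=\varphi\,(\cB'-w)$. Here $\varphi$ is $1$ within distance $\ell$ of $x_0$, vanishes beyond $2\ell$, and has $|\pa^j\varphi|\le\one\ell^{-j}$. If the side of the torus is at most $6\ell$, take $\varphi=1$. Then $f(\cB)=f(\cB')$, and
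\[
\ell^{-1}|\cB|+|\pa\cB|\le\one\|\pa\cB'\|_\infty,\qquad|\de_\al\pa\cB|\le\one\big(\|\de_\al\pa\cB'\|_\infty+\ell^{-1}\|\pa\cB'\|_\infty\big).
\]
By (\ref{sca}), $\cB\in\one L^{-15/8+\ep}\cR_k\subset L^{-7/4}\cR_k$. \done

\section{Fermion determinant}

\begin{lem}\label{det}
There is $E_k^{\det}\in\cK_k$, independent of the fermi fields and vanishing at $\cA=0$, such that on $\tilde\cR_k$
\be
\frac{\det\Ga(\cA)^{-1}}{\det\Ga(0)^{-1}}=\exp\Big(\sum_XE_k^{\det}(X,\cA)\Big),\qquad\|E_k^{\det}\|_k\le\max\{e_k^{1/4-\ep},\exp(-n_k)\}.
\ee
The entry $\exp(-n_k)$ can be omitted if the supremum in (\ref{norm}) is taken over $\cR_k$.
\end{lem}

\pr Since $T_t$ is linear in $t$ and invertible,
\[
\frac{\det T_1}{\det T_0}=\exp\int_0^1\Tr[(T_1-T_0)T_t^{-1}]\,dt=\exp\sum_XE^d(X,\cA),
\]
where $E^d(X,\cA)=\int_0^1\Tr[(T_1-T_0)S_t(X,\cA)]\,dt$. This is gauge invariant and depends only on $\cA$ in $X$. The operator $T_1-T_0$ has $L^\infty$ norm at most $C$. The product under the trace has rank at most $4M^3|X|$: for $k\ge1$ its range consists of functions $Q_k^\dagger\Psi$ supported in $X$, and for $k=0$ this is the rank bound for $S_t(X)$. A trace is at most the rank times any operator norm. So on $\cU(X)$
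\be\label{ed}
|E^d(X,\cA)|\le C|X|M^{7/2-|X|/250}.
\ee
Put $E_k^{\det}(X,\cA)=E^d(X,\cA)-E^d(X,0)$. Lemma \ref{schur} gives the identity.

If $|X|\le n_k/3$, then $X$ lies in a box of side $M|X|$. Put $\re\cA$ in an axial gauge there, so that $|\cA|\le\one M|X|e_k^{-3/4}$ on $X$. Then $t\cA\in\cU(X)$ for $|t|\le(C_M|X|e_k^{1/4})^{-1}$. The Schwarz lemma and (\ref{ed}) give
\[
|E_k^{\det}(X,\cA)|\le C_M|X|^2e_k^{1/4}M^{-|X|/250}\le e_k^{1/4-\ep}e^{-\ka|X|}.
\]
(If the radius is at most $1$, the first inequality follows from (\ref{ed}) alone.) For $\cA\in\cR_k$ the same argument applies to every $X$, with no change of gauge.

If $|X|>n_k/3\ge L/3$, then for large $L$ the right side of (\ref{ed}) is at most $C|X|M^{-|X|/500}$. For large $M$ this gives $|E_k^{\det}(X,\cA)|\le e^{-(\ka+3)|X|}\le e^{-n_k}e^{-\ka|X|}$.

Finally, the sum over $X$ is $\fG$-invariant, by its expression as a trace. Averaging $E_k^{\det}$ over $\fG$ changes neither the sum nor the bounds. \done

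\section{The main theorem}

\subsection{the theorem}

With $A'=A_{k+1,L}$ and $\Psi'=\Psi_{k+1,L}$, the bounded field RG transformation is
\be\label{rg}
\begin{split}
\rho_{k+1}(A_{k+1},\Psi_{k+1})=c_k\int&DA\,D\Psi\ 1\big[|d\cH_kA|\le p_k\big]\,1\big[|A-A^{\min}|\le p_{0,k}\big]\,\de(A'-\cQ A)\,\de(\tau A)\\
&\exp\big(-a\langle\bPsi'-Q(-\tilde\cA)\bPsi,\Psi'-Q(\tilde\cA)\Psi\rangle\big)\,\rho_k(A,\Psi).
\end{split}
\ee
Here $c_k$ is the field independent normalization of \cite{D}; its value plays no role. We consider densities which for $|d\cA_k|\le p_k$ have the form
\be\label{rep}
\begin{split}
\rho_k(A_k,\Psi_k)=\mathsf N_k\exp\Big(&-\tfrac12\|d\cA_k\|^2-\langle\bPsi_k,D_k(\cA_k)\Psi_k\rangle-m_k\langle\bpsi_k,\psi_k\rangle\\
&-\vep_k\Vol+\sum_XE_k(X,\cA_k,\psi_k^\#)\Big),
\end{split}
\ee
with dressed fields evaluated at $\cA_k$. The constant $\mathsf N_k$ is the one produced by the same transformations with no charge, counterterms, or cutoffs. It is written $\mathcal N_k\mathsf Z_k\mathsf Z_k(0)$ in \cite{D}. The density $\rho_0$ has this form with $E_0=0$.

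\begin{thm}\label{main}
Let $L$ be large, $M$ large depending on $L$, and $e$ small depending on $L,M$. Let $0\le k<K$. Suppose $\rho_k$ has the form (\ref{rep}) with real $m_k,\vep_k$, with $E_k\in\cK_k$, and with
\be\label{hyp}
|m_k|\le e_k^{1/2},\qquad\|E_k\|_k\le1.
\ee
Then, up to a phase shift of $\Psi_{k+1}$, the density $\rho_{k+1}$ has the form (\ref{rep}) at level $k+1$, with $E_{k+1}\in\cK_{k+1}$ and
\be\label{rec}
\begin{split}
\vep_{k+1}&=L^3\big(\vep_k+\vep(E_k)\big),\\
m_{k+1}&=L\big(m_k+m(E_k)\big),\\
E_{k+1}&=\cL\big(\cR E_k+E_k^{\det}+E_k^\#(m_k,E_k)\big).
\end{split}
\ee
The function $E_k^{\det}$ is that of Lemma \ref{det}. The function $E_k^*=\cL E_k^\#$ satisfies, for arguments obeying (\ref{hyp}),
\be\label{star}
\begin{split}
\|E_k^*(m,E)\|_{k+1}&\le e_k^{1/4-3\ep},\\
\|E_k^*(m,E)-E_k^*(m',E')\|_{k+1}&\le e_k^{1/4-3\ep}\max\{e_k^{-1/2}|m-m'|,\|E-E'\|_k\}.
\end{split}
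\ee
\end{thm}

\rems
\begin{enumerate}
\item The phase shift is $\Psi_{k+1}(x)\to e^{i\theta(x)}\Psi_{k+1}(x)$, with $\theta$ real and depending on $A_{k+1}$. It leaves the fermion integral unchanged, and is absorbed into $\rho_{k+1}$ before the next step.
\item In \cite{D} the bound on $E_k^*$ is $e_k^{1/4-6\ep}$, and the recursion for $\vep_k$ allows an additional term smaller than any power of $e_k$. Here that term is zero.
\end{enumerate}

\subsection{proof of the theorem}

\subsubsection{translation}

Let $|d\cA_{k+1}|\le p_{k+1}$ and put $\cA=(\cA_{k+1})_L$. By Lemma \ref{dom} and (\ref{sca}), $\cA\in\frac12\tilde\cR_k$. In (\ref{rg}) write $A=A^{\min}+Z$ and $\cZ=\cH_kZ$. By minimality and (\ref{phase}),
\[
\|d\cH_kA\|^2=\|d\cA\|^2+\langle z,\Si^{-1}z\rangle.
\]
Where $|Z|\le p_{0,k}$ we have $|d\cH_kA|\le L^{-3/2}p_{k+1}+Cp_{0,k}\le p_k$, so the first cutoff can be dropped. The second is $\prod_b(1-\zeta_b)$, where $\zeta_b=1[|Z(b)|>p_{0,k}]$. On its support $Z$ equals the truncated field $\hat Z(b)=(1-\zeta_b)Z(b)$. We therefore redefine $\cZ=\cH_k\hat Z$, which is bounded for all $z$.

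By (\ref{phase}) and gauge invariance we may replace $\tilde\cA$ by $\cA$, at the price of the phase shift. Next put $\Psi=\Psi^c+W$ and use Lemmas \ref{schur} and \ref{det}. Let $\hat E$ be $E_k$ with $-m_k\int_\sq\bpsi\psi$ added to each $E_k(\sq)$. Then, with $\psi^\#=(\psi^0,\de_{\al,\cA}\psi^0)$,
\be\label{step}
\rho_{k+1}=\mathsf N_{k+1}\exp\Big(-\tfrac12\|d\cA\|^2-\langle\bPsi',D^0\Psi'\rangle-\vep_k\Vol+\sum_X(\hat E+E_k^{\det})(X,\cA,\psi^\#)\Big)\ \Xi.
\ee
The constant collects $c_k\mathsf N_k$, $\det\Ga(0)^{-1}$, and the normalization of the $Z$ integral, exactly as in the free theory. The fluctuation integral is
\be\label{xi}
\Xi=\int d\mu_\Si(z)\,d\mu_I(W')\ \prod_b(1-\zeta_b)\ e^V.
\ee
Here we substituted $W=\Ga(\cA)W'$, $\bar W=\bar W'$ to get the Grassmann Gaussian with identity covariance, and
\be\label{V}
\begin{split}
V&=-\big\langle\bPsi,[D_k(\cA+\cZ)-D_k(\cA)]\Psi\big\rangle+\sum_X\big[\hat E(X,\cA+\cZ,\psi^\#+\phi)-\hat E(X,\cA,\psi^\#)\big],\\
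\Psi&=J(\cA)\psi+W,\qquad\phi=H^\#(\cA)W+[H^\#(\cA+\cZ)-H^\#(\cA)]\Psi.
\end{split}
\ee
Indeed $J\psi^0=\Psi^c$ and $\psi^\#=H^\#(\cA)\Psi^c$, so $\psi^\#+\phi=H^\#(\cA+\cZ)\Psi$.

We now use (\ref{xi}), (\ref{V}) as a definition for free generators $\psi^\#=(\psi,\chi)$ and any $\cA\in\frac12\tilde\cR_k$. We also allow complex $m_k$ and any polymer function $E_k$ with $|m_k|<2e_k^{1/2}$, $\|E_k\|_k<2$. Then $\|\hat E\|_k\le\one M^3$. Until the last step, norms have weights $\frac12\bh_k$ for $\psi,\chi$ and $1$ for $W',\bar W'$.

\subsubsection{decoupling parameters}\label{dec}

Let $r=1+\exp(\ka_0+\ka_1+3)$. The requirement on $\ka$ is that $\ka\ge\ka_0+2$, that $e^{\ka-1}\ge r^{125}$, and that
\be\label{kap}
\sum_{X\supset\sq}r^{125|X|}e^{-\ka d_M(X)}\le\one.
\ee
Introduce complex variables $|u|\le e_k^{-1/4+2\ep}$ and $|s_\sq|\le r$, and put
\[
s^X=\prod_{\sq\subset X^+}s_\sq.
\]
For each unordered pair of cubes fix a shortest polymer $[\sq,\sq']$ containing both. Let $\sq(b)$ be the cube containing the initial point of a positively oriented bond $b$, and let $1_\sq$ restrict to the bonds with $\sq(b)=\sq$. Define $\Xi(u,s)$ by the following replacements in (\ref{xi}), (\ref{V}):
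\be\label{repl}
\begin{aligned}
O&\to\sum_Xs^XO(X)\quad\text{for }O=H^\#,D_k,\Ga,J,&\qquad\hat E(X)&\to s^X\hat E(X),\\
\cH_k&\to\sum_{\sq,\sq'}s^{[\sq,\sq']}g_\sq^2\,\cH_k1_{\sq'},&e^V&\to e^{uV},\\
\prod_b(1-\zeta_b)&\to\prod_b(1-us^{\sq(b)}\zeta_b).
\end{aligned}
\ee
The field $\hat Z$ is not changed. In the measure we replace
\be\label{sigs}
\Si_{ij}\to\Si(s)_{ij}=\begin{cases}\Si_{ij}&\text{if }\sq(i),\sq(j)\text{ coincide or touch},\\ s^{[\sq(i),\sq(j)]}\Si_{ij}&\text{otherwise}.\end{cases}
\ee
In the second case $d=d(B_i,B_j)\ge M$ and the new factor is at most $r^{\one d/M}$. So Lemma \ref{cov} gives, for large $M$,
\be\label{near}
\|\Si(s)-\Si\|\le M^{-4}.
\ee
Hence the complex Gaussian density with covariance $\Si(s)$ is integrable and analytic in $s$. Clearly $\Xi(1,1)=\Xi$ and $\Xi(0,s)=1$.

\begin{lem}\label{key}
$\Xi(u,s)$ is gauge invariant and analytic in $u,s,\cA,m_k,E_k$. Let $\La$ be the union of the cubes with $s_\sq\ne0$, with face-connected components $\La_j$. Then
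\be
\Xi(u,s)=\prod_j\Xi(u,s1_{\La_j}),\qquad\|\Xi(u,s)\|\le e^{2|\La|}.
\ee
The $j$th factor is localized in $\La_j$ in the same sense as a polymer function.
\end{lem}

\pr \emph{The interaction.} By Proposition \ref{bal}, the weakened $\cZ$ and its derivatives $\pa\cZ,\de_\al\pa\cZ$ are at most $C_Mp_{0,k}$. This is because the decay $e^{-\ga d}$ beats the factor $r^{\one(1+d/M)}$. By (\ref{local}) the weakened operators are bounded by $C_M$ on $\cU$. Also $\cA+t\cZ\in\cU$ for $|t|\le(C_Me_kp_{0,k})^{-1}$. So each difference $O(\cA+\cZ)-O(\cA)$ obeys (\ref{local}) with the extra factor $e_kp_{0,k}$. For each component of the fields in (\ref{V}) we get
\[
\|W\|\le C_M,\qquad\|\Psi\|\le C_Me_k^{-1/4},\qquad\|\phi\|\le C_M.
\]
Only polymers in $\La$ contribute to $V$. The first term of $V$ therefore has norm at most $C_Me_k^{1/2}p_{0,k}|\La|$.

For the second term consider $\hat E(X,\cA+t\cZ,\psi^\#+t\phi)$ on the disc $|t|\le C_M^{-1}e_k^{-1/4+\ep}$. There $t\cZ\in\frac12\cR_k$, and $\|t\phi\|$ is at most half of either weight in $\bh_k$. By (\ref{subs}) the function is bounded by $\one M^3e^{-\ka d_M(X)}$. The Schwarz lemma and (\ref{kap}) give
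\be\label{Vb}
\|V\|\le C_Me_k^{1/4-\ep}|\La|,\qquad\|e^{uV}\|\le e^{|\La|}.
\ee
Thus the integrand is bounded and measurable in $z$ and analytic in the parameters, and $\Xi(u,s)$ is analytic. It is gauge invariant because every term in (\ref{repl}) is covariant and $\mu_I$ is invariant.

\emph{Factorization.} A nonzero factor $s^X$ forces $X^+$ to lie in one component. A term of $V$ labeled by $X$ involves $\cZ,\Psi,\phi$ only at $X$. The terms in (\ref{repl}) which contribute to those fields have labels whose enlargements overlap $X^+$, so they lie in the same component. The same holds for the operators nested inside them. Hence $V=\sum_jV_j$, where $V_j$ is $V$ at $s1_{\La_j}$ and is localized in $\La_j$, also in $W'$. The cutoff factors split in the same way.

Let $I_j$ be the set of $i$ such that $\sq(i)$ and all cubes touching it lie in $\La_j$. The variables $\hat Z(b),\zeta_b$ depend only on the $z_i$ with $\sq(i)$ equal to or touching $\sq(b)$. They always come with a factor $s^X$ where $X\supset\sq(b)$. So the $j$th factor of the integrand depends only on the $z_i$ with $i\in I_j$.

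Integrate out the variables not in $I=\bigcup I_j$. This leaves the Gaussian whose covariance $\Si'$ is the restriction of $\Si(s)$ to $I$, as follows from the real case by analytic continuation. Indices in different sets $I_j$ belong to cubes which do not touch, and any polymer joining these cubes leaves $\La$. So $\Si'$ is block diagonal, and its $j$th block depends only on $s1_{\La_j}$. The measure $\mu_I$ is a product over sites, and all factors are even. The factorization follows.

\emph{The bound.} Integration against $\mu_I$ sends each monomial to $0$ or $\pm1$, so it does not increase the norm. Since $|us^{\sq(b)}|\le e_k^{-1}$ and $p_{0,k}\ge|\log e_k|$,
\[
|1-us^{\sq(b)}\zeta_b|\le1+e_k^{-1}\zeta_b\le\exp\big(2Z(b)^2/|\log e_k|\big).
\]
For small $e$ the product of the cutoff factors is thus at most $\exp(M^{-4}\sum_{i\in I}z_i^2)$. Let $\Si_I$ be the restriction of $\Si$ to $I$. Then $c\le\Si_I\le C$, and (\ref{near}) gives
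\[
\re\Si'^{-1}-2M^{-4}\ge(1-CM^{-4})\Si_I^{-1},\qquad|\det\Si'|\ge(1-CM^{-4})^{|I|}\det\Si_I.
\]
Since $|I|\le3M^3|\La|$, it follows that
\[
\int\exp\Big(M^{-4}\sum_{i\in I}z_i^2\Big)\,|d\mu_{\Si'}|\le(1-CM^{-4})^{-|I|}\le e^{|\La|}.
\]
With (\ref{Vb}) this proves the lemma. \done

\subsubsection{cluster expansion}

Expand $\Xi(u,s)$ in its Taylor series in $s$. For a union of cubes $Y$, let $w(Y)$ be the sum of the coefficients of those monomials which contain exactly the variables in $Y$. Then $w(\emptyset)=1$ and $\Xi(u,1)=\sum_Yw(Y)$. By Lemma \ref{key}, $w(Y)$ is localized in $Y$ and factors over the components of $Y$. Cauchy's inequality, with $s=0$ outside $Y$, gives
\[
\|w(Y)\|\le e^{2|Y|}\Big(\sum_{n\ge1}r^{-n}\Big)^{|Y|}=e^{-(\ka_0+1+\ka_1)|Y|}.
\]
Apply Proposition \ref{kp} in the even part of the Grassmann algebra. We get $\Xi(u,1)=\exp\sum_XF_u(X)$ with $\|F_u(X)\|\le e^{-(\ka_0+1)|X|}$. Each $F_u(X)$ is localized in $X$, gauge invariant, and analytic in $u,\cA,m_k,E_k$. It vanishes at $u=0$. The Schwarz lemma in $u$ now gives
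\be\label{F}
\|F_1(X,\cA)\|_{\frac12\bh_k}\le e_k^{1/4-2\ep}e^{-(\ka_0+1)|X|},\qquad\cA\in\tfrac12\tilde\cR_k.
\ee
This holds on the ball of radius $2$ in $(e_k^{-1/2}m_k,E_k)$. By Cauchy's inequality, the difference of $F_1$ at two points of the unit ball satisfies (\ref{F}) with an extra factor $\one$ times their distance.

\subsubsection{symmetry and scaling}

Return to real $m_k$ and $E_k\in\cK_k$, and let $E_k^\#$ be the average of $F_1$ over $\fG$. We check that this does not change the density. Take $\cA$ real and evaluate at $\psi^\#=(\psi^0,\de_{\al,\cA}\psi^0)$. Then $\Xi(u,1)$ is the integral of $\prod_b(1-u\zeta_b)e^{uV}$ with $\Psi=\Psi^c+W$, against the Gaussians in $Z$ and $W$. This expression involves none of our auxiliary choices. For $0\le u\le1$ it is a $\fG$-invariant function of $(\cA,\Psi')$. So is $\sum_XF_u(X)$, its unique continuous logarithm vanishing at $u=0$. Since the dressed fields are $\fG$-covariant, we conclude that
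\be\label{done}
\Xi=\exp\sum_XE_k^\#(X,\cA,\psi^\#).
\ee

A row of a unitary $4\times4$ matrix has $\ell^1$ norm at most $2$. By (\ref{subs}), $E_k^\#$ satisfies (\ref{F}) with weights $\frac14\bh_k$. By (\ref{scf}) its part of degree $(n,n')$ gains at least $(4/L)^{n+n'}$ under scaling. These factors are summable, so the supremum over $\cA$ may be taken in each degree separately. With $d_M(X)\le|X|$ and (\ref{block}) we obtain
\[
\|\cL E_k^\#\|_{k+1}\le\one L^3e_k^{1/4-2\ep}\le e_k^{1/4-3\ep}.
\]
The same estimate for differences completes (\ref{star}).

Finally insert (\ref{done}) in (\ref{step}), and apply (\ref{extract}) to $E_k$. Under scaling the volume acquires a factor $L^3$ and $\langle\bpsi,\psi\rangle$ a factor $L$. The result is (\ref{rep}) at level $k+1$ with the recursion (\ref{rec}). This proves Theorem \ref{main}. \done

\section{The flow}

\begin{thm}\label{flow}
Take $L,M,e$ as in Theorem \ref{main}. For each $N\ge m$ the recursion (\ref{rec}) has exactly one solution for $0\le k\le K$ which satisfies (\ref{hyp}) and
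\be
\vep_K=0,\qquad m_K=0,\qquad E_0=0.
\ee
This solution obeys
\be
|m_k|\le e_k^{3/4-8\ep},\qquad|\vep_k|\le e_k^{1/4-7\ep},\qquad\|E_k\|_k\le\max\{e_k^{1/4-7\ep},\exp(-n_k)\}.
\ee
The entry $\exp(-n_k)$ can be omitted if the supremum in (\ref{norm}) is taken over $\cR_k$.
\end{thm}

\pr Put $\mu_k=e_k^{-1/2}m_k$. Give sequences $(\mu_k,E_k)$ the norm $\sup_k\max\{|\mu_k|,\|E_k\|_k\}$, so that (\ref{hyp}) describes the closed unit ball. Solutions are the fixed points of the map given by $\mu'_K=0$, $E'_0=0$, and, for $k<K$,
\[
\mu'_k=L^{-3/4}\mu_{k+1}-e_k^{-1/2}m(E_k),\qquad E'_{k+1}=\cL\cR E_k+\cL E_k^{\det}+E_k^*(m_k,E_k).
\]
By (\ref{em}), Lemma \ref{contr}, and (\ref{star}), its Lipschitz constant on the ball is at most $\frac12$. By Lemma \ref{det} and $n_k\ge L$, the image of $0$ has norm at most $\one L^3(e_k^{1/4-\ep}+\exp(-L))+e_k^{1/4-3\ep}\le\frac12$. So there is exactly one fixed point in the ball. The $\vep_k$ are then determined from $\vep_K=0$.

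For the bounds, split $E_k=E_k^{(1)}+E_k^{(2)}$, where $E_0^{(1)}=0$ and $E_{k+1}^{(1)}=\cL(E_k^{(1)}+E_k^{\det})$. The function $E_k^{(1)}$ has no fermi fields and vanishes at $\cA=0$. So $\cR$ fixes it, and $m(\cdot)$, $\vep(\cdot)$ vanish on it. Lemma \ref{contr} gives
\[
\begin{split}
\|E^{(1)}_{k+1}\|_{k+1}&\le\tfrac12\|E_k^{(1)}\|_k+\one L^3\max\{e_k^{1/4-\ep},\exp(-n_k)\},\\
\|E^{(2)}_{k+1}\|_{k+1}&\le\tfrac12\|E_k^{(2)}\|_k+e_k^{1/4-3\ep}.
\end{split}
\]
The source terms increase with $k$, and $n_{k-1}=Ln_k$. Hence
\[
\|E_k^{(1)}\|_k\le Ce_k^{1/4-\ep}+\tfrac12\exp(-n_k),\qquad\|E_k^{(2)}\|_k\le2e_k^{1/4-3\ep},
\]
which gives the bound on $E_k$. Solving backward from $K$,
\[
m_k=-\sum_{j=k}^{K-1}L^{k-j}m(E_j^{(2)}),\qquad\vep_k=-\sum_{j=k}^{K-1}L^{3(k-j)}\vep(E_j^{(2)}).
\]
Now (\ref{em}) and $e_j=L^{(j-k)/2}e_k$ give $|m_k|\le e_k^{3/4-3\ep}$ and $|\vep_k|\le e_k^{1/4-3\ep}$.

For the last statement let $j$ be the first index with $n_j<|\log e_j|$. For $k\le j$ the recursion above gives $\|E_k^{(1)}\|_k\le Ce_k^{1/4-\ep}$. For $k>j$ take all norms over $\cR_k$. Scaling respects these domains, $\cL$ has norm at most $L^4$, and Lemma \ref{det} has no exceptional term. Since $L^{k-j}\le n_j$, the norm of $E_k^{(1)}$ is at most $C|\log e_j|^4e_j^{1/4-\ep}\le e_k^{1/4-2\ep}$. \done

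\appendix
\section{holonomy}\label{hol}

We show that the bound $\|E_k^{\det}\|_k\le e_k^{1/4-\ep}$ cannot hold for all $k$, however the expansion is organized. Take periodic boundary conditions, $k=0$, $m_0=E_0=0$, and any fixed $N\ge m+4$. Let $A_1$ be constant in the direction $\hat0$, with $e_0A_{1,L}=\theta$ real. Then $d\cA_1=0$, so every $\theta$ is allowed in Theorem \ref{main}.

Let $f(\theta)=\det(\fD_A+\bar m_0+aP(A))$ at the constant field $e_0A=\theta$. This does not depend on $e$. By (\ref{step}) and (\ref{F}),
\[
\lim_{e\to0}\frac{\rho_1(A_1,0)}{\rho_1(0,0)}=\frac{f(\theta)}{f(0)}.
\]
If $\rho_1$ had the form (\ref{rep}) with $\|E_1\|_1\to0$, the limit would be $1$ for all real $\theta$.

But $f$ is entire, $f(0)\ne0$ by Lemma \ref{free}, and $f$ has a zero. Indeed let $q=2\pi/L$. The projection $P(A)$ annihilates the functions $e^{iqx_1}v$, where $v$ is a constant spinor. On these functions $\fD_A+\bar m_0$ acts on $v$ by a matrix with determinant
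\[
(1+\sin^2q+\mu^2-2\mu\cos\theta)^2,\qquad\mu=\bar m_0+2-\cos q,
\]
which vanishes at some complex $\theta$. So $f$ is not constant on the real axis. The same limit holds with the counterterms of Theorem \ref{flow}, so a correction is needed there as well.

\end{document}
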